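\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\tauc}{\tau_c}

\title{A phase transition in stochastic coalescence:\\ instance optimality versus polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Malkhi's distributed coalescence protocol, clusters send merge requests to uniformly random agents, and each recipient grants at most one request per round. Loh and Lubetzky showed that $n$ agents need a super-logarithmic number of rounds if a uniform request is granted, and $O(\log n)$ rounds if the smallest one is granted.

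We study general acceptance rules and show that the uniform rule is the critical point of a phase transition. Any fixed bias against exceptionally large requests makes the protocol \emph{instance-optimal}. From every initial distribution of cluster-sizes $(w_1,\dots,w_\kappa)$, its expected running time then has order $\sum_{k=2}^{\kappa}1/\sum_i\min\{1,kw_i\}$, which even a central coordinator cannot improve. Any fixed bias towards large requests makes the running time polynomial in $n$. For monotone quantile rules with finite bias $\rho>1$ we determine the exponent: coalescence takes $n^{\min\{1-1/\rho,\,1/2\}+o(1)}$ rounds with high probability. The upper bound uses a smoothed version of the optimal remaining time as its potential function. The lower bounds follow Schramm's Laplace transform of the cluster-sizes on all scales simultaneously.
\end{abstract}

\section{Introduction}

Consider $n$ agents who want to form a single cluster without a coordinator. In the protocol proposed by Malkhi in 2006 (see \cite{LL}), they start as singletons and repeat the following round.
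\begin{enumerate}
\item[(1)] Every cluster independently becomes an \emph{issuer} or an \emph{acceptor}, with probability $\frac12$ each.
\item[(2)] Every issuer sends a request to the cluster of a uniformly random agent. Requests that do not reach an acceptor are lost.
\item[(3)] Every acceptor uses an \emph{acceptance rule} to choose at most one of its requests, and merges with the sender.
\end{enumerate}
Let $\tauc$ be the number of rounds until one cluster remains. Always $\tauc\ge\log_2n$. The obstacle to matching this bound is that a large cluster attracts many requests and wastes all but one of them.

Malkhi's process $\mathcal U$ accepts a uniformly random request. Confirming a prediction of Schramm, Loh and Lubetzky \cite{LL} proved that $\tauc(\mathcal U)\gtrsim\log n\cdot\log\log n/\log\log\log n$ with high probability (w.h.p.). They also introduced the size-biased process $\mathcal S$, which accepts the smallest request provided that its sender is no larger than the acceptor, and proved that $\tauc(\mathcal S)\asymp\log n$ w.h.p. Here $a\lesssim b$ means $a=O(b)$, and $a\asymp b$ means $a\lesssim b\lesssim a$.

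So the acceptance rule matters, and three questions arise. Which rules are efficient? How slow are the others? And how well does an efficient rule recover from an unbalanced configuration, from which logarithmic time may be out of reach?

\subsection{New results}

A \emph{configuration} is a vector $w=(w_1,\dots,w_\kappa)$ of positive cluster-sizes, normalized to sum to $1$. We write $\E_w,\P_w$ for the process started from $w$. Without a subscript, the process starts from $n$ singletons.

A \emph{rule} may depend on the acceptor, its set of requests, the history of earlier rounds and private randomness. We require only that an acceptor grants some request whenever it receives one from a cluster no larger than itself.

Our benchmark is a much larger class. In a \emph{protocol}, each cluster sends at most one request per round to a uniformly random agent, and some disjoint pairs joined by these requests merge. The issuers and the pairs may be chosen by a coordinator with full information. A rule is \emph{instance-optimal} if there is a constant $C$ such that, for every $w$, its value of $\E_w\tauc$ is at most $C$ times that of any protocol. Define
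\begin{equation}\label{eq:T}
f_w(\lambda)=\sum_{i=1}^\kappa\min\{1,\lambda w_i\},\qquad T(w)=\sum_{k=2}^{\kappa}\frac1{f_w(k)}.
\end{equation}

For an acceptor with at least one request and $y\ge0$, let $u(y)$ be the fraction of its requests whose senders have size greater than $y$. Let $\pi(y)$ be the probability that it grants one of these. The uniform rule has $\pi=u$.

\begin{definition}\label{def:bias}
A rule has \emph{bias at most $r$} if there are constants $C$ and $\eta\in(0,1)$ such that, in all circumstances,
\[
\pi(y)\le Cu(y)\ \text{ for all }y,\qquad \pi(y)\le ru(y)\ \text{ whenever }u(\eta y)\le\eta .
\]
It has \emph{bias at least $r$}, where $r>1$, if there is a constant $\eta\in(0,1)$ such that, in all circumstances,
\[
\pi(y)\ge u(y)\ \text{ for all }y,\qquad \pi(y)\ge ru(y)\ \text{ whenever }u(\eta y)\le\eta .
\]
\end{definition}

The conditions involving $r$ concern only requests that are much larger than almost all of their competitors.

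\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(i)] Every protocol satisfies $\E_w\tauc\ge T(w)/2$ for every $w$.
\item[(ii)] If a rule has bias at most $r$ for some $r<1$, then $\E_w\tauc\asymp T(w)$ uniformly in $w$, so the rule is instance-optimal. From $n$ singletons, $\tauc\asymp\log n$ w.h.p.
\item[(iii)] If a rule has bias at least $r$ for some $r>1$, then there is $c>0$ such that, from $n$ singletons, $\tauc\ge n^c$ w.h.p.
\end{enumerate}
\end{theorem}

Sharper statements hold for the following class. Let $\Pi$ be the distribution function of a random variable $U\in[0,1]$. Under the \emph{quantile rule} with profile $\Pi$, an acceptor with $R$ requests ranks them from largest to smallest, samples $U$, and grants the request of rank $\max\{1,\lceil RU\rceil\}$. Thus $\pi(y)=\Pi(u(y))$ when $u(y)>0$. If $\Pi$ is concave, a higher-ranked request is always at least as likely to be granted as a lower-ranked one.

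\begin{theorem}\label{thm:quantile}
Consider a quantile rule for which $\rho=\lim_{u\downarrow0}\Pi(u)/u\in[0,\infty]$ exists.
\begin{enumerate}
\item[(i)] The rule is instance-optimal if and only if $\rho<1$.
\item[(ii)] If $\Pi$ is concave and $\rho<\infty$, then from $n$ singletons
\[
\frac{\log\tauc}{\log n}\longrightarrow\min\Bigl\{1-\frac1\rho,\ \frac12\Bigr\}\qquad\text{in probability.}
\]
\end{enumerate}
\end{theorem}

Every rule has $\E\tauc\le60\sqrt n$ (Lemma \ref{lem:crude}). Thus there is a second transition at $\rho=2$, where the exponent reaches the worst possible value. We do not determine the exponent when $\rho=\infty$, nor do we study the finer asymptotics at $\rho=1$.

\subsection{Examples}

\emph{Two choices.} Draw two requests with replacement, and grant the larger with probability $p$ and the smaller otherwise. Then $\Pi(u)=2pu+(1-2p)u^2$, and $p=\frac12$ is exactly $\mathcal U$. W.h.p.,
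\[
\tauc\asymp\log n\quad\text{if }p<\tfrac12,\qquad\qquad \tauc=n^{1-1/(2p)+o(1)}\quad\text{if }p\ge\tfrac12 .
\]
Granting the largest of $d\ge2$ sampled requests takes $n^{1/2+o(1)}$ rounds. Granting the median request, or any fixed quantile below the maximum, is instance-optimal.

\emph{Weighted choice.} Grant a request from a cluster of size $x$ with probability proportional to $x^\theta$. If $\theta<0$ then $\pi\le u$, and $\pi(y)\le\eta^{|\theta|}u(y)/(1-\eta)$ when $u(\eta y)\le\eta$. If $\theta>0$ then $\pi\ge u$, and $\pi(y)\ge u(y)/(2\eta+\eta^\theta)$ when $u(\eta y)\le\eta$. So the running time is logarithmic for every $\theta<0$ and polynomial for every $\theta>0$.

\emph{The size-biased process.} Under $\mathcal S$ we have $\pi(y)=0$ unless $u(y)=1$. Hence $\mathcal S$ is instance-optimal, and \eqref{eq:T} gives its running time from every configuration. For instance, one large cluster and $k\le n/2$ singletons need an expected time of order $(n/k)\log(1+k^2/n)$.

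\subsection{Related work}

The closest work is \cite{LL}, whose upper bound is a special case of Theorem \ref{thm:main}(ii). That proof controls the second moment of the cluster-sizes, using the strong preference of $\mathcal S$ for small requests. The lower bound in \cite{LL} develops Schramm's idea of following the Laplace transform of the size distribution. We use this transform for upper and lower bounds alike. The linear growth of the reciprocal of the transform, which underlies Sections \ref{sec:fast} and \ref{sec:exponent}, is classical for Smoluchowski's equation with constant kernel; see Aldous's survey \cite{Aldous}.

The effect of a small amount of choice is well known in load balancing, through the work of Azar, Broder, Karlin and Upfal \cite{ABKU} and the $(1+\beta)$-choice process of Peres, Talwar and Wieder \cite{PTW}. Choice by rank also causes phase transitions in preferential attachment \cite{MP,HJ}. Ben-Naim and Krapivsky \cite{BK} studied rate equations for aggregation with choice. Their candidates are uniformly random clusters, so the congestion studied here does not occur. Models in which many clusters may merge into one in a single round are treated in \cite{McP,HM}. The term instance optimality comes from Fagin, Lotem and Naor \cite{FLN}.

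\subsection{Main techniques}

A heuristic explains the role of $\rho$. Suppose that $L$ of the $\kappa$ clusters hold nearly all the mass, with $L\ll\kappa$. A round has about $L/2$ merges, of which a fraction $\rho L/\kappa$ join two large clusters. Hence $L$ evolves like $\kappa^\rho$. For $\rho<1$ the proportion $L/\kappa$ recovers. For $\rho>1$ a single large cluster is left when $\kappa\approx n^{1-1/\rho}$, and it must absorb the others one at a time.

Actual configurations need not have two well-separated scales. For the upper bound we avoid describing them at all. We show that a smoothed version of $T(w)$ loses about $1/2$ per round as clusters disappear, and gains at most about $r/2$ as mass concentrates. For the polynomial lower bound, a rearrangement inequality shows that the rescaled transform tends to decrease at all large arguments, and a suitable mixture of these values decays polynomially. For the exact exponent, we determine the transform at arguments well below $\kappa$. We then extend this estimate to arguments of order $\kappa$ whenever the process is running faster than predicted.

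\subsection{Organization}

Section \ref{sec:round} analyzes a single round and proves Theorem \ref{thm:main}(i). Section \ref{sec:fast} proves Theorems \ref{thm:main}(ii) and \ref{thm:quantile}(i), and the upper bound in Theorem \ref{thm:quantile}(ii). Section \ref{sec:slow} proves Theorem \ref{thm:main}(iii), and Section \ref{sec:exponent} gives the lower bound in Theorem \ref{thm:quantile}(ii).

\section{The effect of a single round}\label{sec:round}

Fix a history whose current configuration $w$ has $\kappa\ge2$ clusters. A superscript $+$ denotes a value after the next round. A subscript $t$ denotes a value after $t$ rounds, and $\cF_t$ is the history up to then. Constants may depend on the rule. Put
\[
A=f_w(\kappa),\qquad \eps=A/\kappa,\qquad \phi(x)=1-e^{-x},\qquad \Psi(\lambda)=\sum_i\phi(\lambda w_i).
\]
Thus $\kappa-\Psi$ is Schramm's transform. The functions $f_w$ and $\Psi$ are nondecreasing and concave, vanish at $0$, and satisfy
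\[
\tfrac12 f_w(\lambda)\le\Psi(\lambda)\le f_w(\lambda)\le\lambda .
\]
Merges can only decrease them. In particular $A_t$ is nonincreasing, and $A_t\ge1$.

Let $X=\kappa-\kappa^+\le\kappa/2$ be the number of merges and $m=\E X$. Let $p_{ij}$ be the probability that cluster $i$ grants a request from cluster $j$, and let $\alpha_i=\sum_jp_{ij}$.

\subsection{Bounds valid for all rules}

\begin{lemma}\label{lem:m}
Every protocol has $m\le A$, and every rule has $m\ge A/30$.
\end{lemma}
\begin{proof}
Cluster $i$ receives a request with probability at most $\min\{1,\kappa w_i\}$, which gives the first bound. For the second we argue as in \cite[Section 3.2]{LL}. If $i$ is one of the $\lceil\kappa/2\rceil$ largest clusters, at least $\lfloor\kappa/2\rfloor\ge\kappa/3$ others are no larger. So $\alpha_i\ge\frac12\phi(\kappa w_i/6)\ge\frac1{15}\min\{1,\kappa w_i\}$. These clusters contribute at least half of $A$.
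\end{proof}

The next lemma, which contains Theorem \ref{thm:main}(i), sums reciprocal rates in the manner of \cite{KUW}.

\begin{lemma}\label{lem:crude}
Every protocol satisfies $\E_w\tauc\ge T(w)/2$ and $\P_w(\tauc\le t)\le tA/(\kappa-1)$. Every rule satisfies $\E_w\tauc\le30\kappa$ and, from $n$ singletons, $\E\tauc\le60\sqrt n$.
\end{lemma}
\begin{proof}
With $w$ the initial configuration, $m_t\le f_w(\kappa_t)\le A$. The probability bound follows by Markov's inequality. The sum $\sum_{k=2}^{\kappa_t}1/f_w(k)$ must fall from $T(w)$ to $0$. In one round it falls by at most $X/f_w(\kappa_t/2)\le2X/f_w(\kappa_t)$, whose conditional mean is at most $2$. This gives the first claim.

For a rule, $m_t\ge1/30$ before $\tauc$, whence $\E_w\tauc\le30\kappa$. From singletons all sizes are at least $1/n$, so $A_t\ge\max\{1,\kappa_t^2/n\}$. Hence $\sum_{k=2}^{\kappa_t}1/\max\{1,k^2/n\}$, which starts below $2\sqrt n$, falls by at least $1/30$ per round in conditional mean.
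\end{proof}

The following variance bound needs no regularity of the rule.

\begin{lemma}\label{lem:var}
Given numbers $d_{ij}\in[0,b]$, let $D$ be the sum of $d_{ij}$ over the pairs for which $i$ grants a request from $j$. Then $\Var D\le3b\,\E D$.
\end{lemma}
\begin{proof}
For $i\ne j$ let $B_{ij}$ be the event that $j$ sends a request to $i$, and let $B_{jj}$ be the event that $j$ is an acceptor. For fixed $j$ these events are disjoint and have probabilities $P_{ij}\le\frac12$. The families for different $j$ are independent. Let $e_{ij}$ be the indicator of $B_{ij}$, normalized to have mean $0$ and variance $1$. For $i\ne i'$,
\[
|\E e_{ij}e_{i'j}|=\sqrt{\frac{P_{ij}P_{i'j}}{(1-P_{ij})(1-P_{i'j})}}\le2\sqrt{P_{ij}P_{i'j}}\le1 .
\]
Let $Y_i$ be the contribution to $D$ of cluster $i$ as an acceptor, and let $\bar Y_i$ be its conditional mean given all roles and requests. Since $\bar Y_i$ is a function of $(e_{ij})_j$, it has an orthogonal expansion (as in \cite{ES})
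\[
\bar Y_i-\E Y_i=\sum_{S\ne\emptyset}a_{i,S}\prod_{j\in S}e_{ij}.
\]
Products with different $S$ are orthogonal, even for different $i$. For fixed $S$ and any $j_0\in S$, Cauchy--Schwarz gives
\[
\E\Bigl(\sum_ia_{i,S}\prod_{j\in S}e_{ij}\Bigr)^2\le\sum_ia_{i,S}^2+2\Bigl(\sum_i|a_{i,S}|\sqrt{P_{ij_0}}\Bigr)^2\le3\sum_ia_{i,S}^2 .
\]
So $\Var\sum_i\bar Y_i\le3\sum_i\Var\bar Y_i$. The $Y_i$ are independent given the roles and requests, and therefore $\Var D\le3\sum_i\Var Y_i\le3b\,\E D$.
\end{proof}

\subsection{The drift of the Laplace transform}

\begin{lemma}\label{lem:sample}
Condition on $i$ being an acceptor. Let $R$ be its number of requests, and set $u\equiv0$ if $R=0$. Let $q(y)$ be the fraction of the other $\kappa-1$ clusters with size greater than $y$. Then $\E u(y)=q(y)\P(R\ge1)$ and $\P(R=0)\le e^{-\kappa w_i/4}$. For $y'\le y$ and $\eta>0$,
\[
\E\bigl[u(y);\,u(y')>\eta\bigr]\le\frac{q(y)}{\eta}\Bigl(\frac4{\kappa w_i}+q(y')\Bigr).
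\]
\end{lemma}
\begin{proof}
We have $R\sim\operatorname{Bin}(\kappa-1,w_i/2)$, and given $R$ the senders form a uniform $R$-subset of the other clusters. This gives the first two statements, and also $\E[u(y)u(y')\mid R]\le q(y)(1/R+q(y'))$ for $R\ge1$. Finally, $\E[1/R;R\ge1]\le2\E[1/(R+1)]\le4/(\kappa w_i)$.
\end{proof}

Given $K\ge2$, call cluster $i$ \emph{heavy} if $\kappa w_i>K$, and \emph{light} otherwise. Let $H\le\kappa/K$ be the number of heavy clusters. In the next two lemmas the implicit constants do not depend on $K$.

\begin{lemma}\label{lem:bias}
Let $g\ge0$ be nondecreasing, and put $g_j=g(w_j)$. In the second inequality of each line below, assume also that $i$ is heavy and that $g$ vanishes on $(0,K/\kappa]$. For bias at most $r$,
\[
\sum_jp_{ij}g_j\lesssim\frac1\kappa\sum_jg_j,\qquad\qquad \sum_jp_{ij}g_j\le\frac{r+O(1/K)}{2\kappa}\sum_jg_j .
\]
For bias at least $r$,
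\[
\sum_jp_{ij}g_j\ge\frac{\alpha_i}\kappa\sum_{j\ne i}g_j,\qquad\qquad \sum_jp_{ij}g_j\ge\frac{r-O(1/K)}{2\kappa}\sum_{j\ne i}g_j .
\]
\end{lemma}
\begin{proof}
By linearity we may take $g$ to be the indicator of $(y,\infty)$, with $y\ge K/\kappa$ in the second inequalities. Then $\sum_jp_{ij}g_j=\frac12\E\pi(y)$ under the conditioning of Lemma \ref{lem:sample}, with $\pi\equiv0$ if $R=0$. The first inequalities follow from the formula for $\E u(y)$. For the second ones, $q(\eta y)\le2/(\eta K)$, so $\E[u(y);u(\eta y)>\eta]=O(q(y)/K)$. Apply Definition \ref{def:bias} on this event and its complement, noting that $\P(R=0)\le e^{-K/4}$ and $\kappa>K$.
\end{proof}

Write $\phi_i=\phi(\lambda w_i)$. Since $\phi(x)+\phi(y)-\phi(x+y)=\phi(x)\phi(y)$, the decrement $D(\lambda)=\Psi(\lambda)-\Psi^+(\lambda)$ is the sum of $\phi_i\phi_j$ over the merging pairs. Hence $D\le\Psi/2$, its mean is $\bar D=\sum_{i,j}p_{ij}\phi_i\phi_j$, and $\Var D\le3\bar D$. With $\phi_*=\phi(\lambda K/\kappa)$ we split
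\begin{equation}\label{eq:split}
\phi_j=\min\{\phi_j,\phi_*\}+(\phi_j-\phi_*)_+,\qquad\text{where}\quad\sum_j\min\{\phi_j,\phi_*\}\le K\lambda\eps .
\end{equation}
In particular the light clusters contribute at most $K\lambda\eps$ to $\Psi(\lambda)$, and
\begin{equation}\label{eq:H}
H\ge\Psi(\lambda)-K\lambda\eps .
\end{equation}

\begin{lemma}\label{lem:D}
Write $\Psi=\Psi(\lambda)$. For bias at most $r$,
\begin{equation}\label{eq:Dup}
\bar D\lesssim\frac{\Psi^2}\kappa,\qquad \bar D\le\frac{\Psi}{2\kappa}\bigl[(r+O(1/K))\Psi+O(K\lambda\eps)\bigr].
\end{equation}
For bias at least $r$ and $K$ large,
\begin{equation}\label{eq:Dlow}
\bar D\ge\frac{r-O(1/K)}{2\kappa}\,\Psi\,(\Psi-2K\lambda\eps-1).
\end{equation}
\end{lemma}
\begin{proof}
Both terms in \eqref{eq:split} are nondecreasing in $w_j$. For \eqref{eq:Dup}, use the second upper bound of Lemma \ref{lem:bias} for heavy $i$ and the term $(\phi_j-\phi_*)_+$, and the first for everything else. For \eqref{eq:Dlow}, keep only heavy $i$ and the term $(\phi_j-\phi_*)_+$. Then use $(\Psi-x)_+(\Psi-x-1)_+\ge\Psi(\Psi-2x-1)$ with $x=K\lambda\eps$.
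\end{proof}

\section{Instance optimality and upper bounds}\label{sec:fast}

Given constants $M,\delta$ and a positive sequence $\omega$, define the potential
\[
V=\sum_{k=1}^\kappa\frac{\omega(k)}{M+\Psi(\delta k)} .
\]
All the upper bounds come from the following lemma, proved in Section \ref{sec:driftproof}.

\begin{lemma}\label{lem:drift}
Let the rule have bias at most $r$, and let $r'>r$. There are $M,c>0$ and $\delta\in(0,1)$ with the following property. If $\kappa\ge2$, the sequence $\omega(k)/k$ is nonincreasing, and
\begin{equation}\label{eq:omega}
r'\sum_{k=1}^\kappa\omega(k)\le\kappa\,\omega(\kappa),
\end{equation}
then $\E V^+\le V-c\,\omega(\kappa)$.
\end{lemma}

\subsection{Expected running times via the key lemma}

Suppose that the hypotheses of the lemma hold at all times before a stopping time $S$. Since $V\ge0$ and $\Psi_0(\delta k)\ge\delta f_w(k)/2$, optional stopping gives
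\begin{equation}\label{eq:OST}
\E_w\sum_{t<S}\omega(\kappa_t)\le\frac{V_0}c\lesssim\sum_{k=1}^{\kappa_0}\frac{\omega(k)}{f_w(k)} .
\end{equation}

If $r<1$, take $\omega\equiv1$, $r'=1$ and $S=\tauc$. The term $k=1$ is at most twice the term $k=2$, so $\E_w\tauc\lesssim T(w)$. Together with Lemma \ref{lem:crude}, this proves the first assertion of Theorem \ref{thm:main}(ii). A quantile rule has bias at most $r$ for every $r>\rho$, so the ``if'' part of Theorem \ref{thm:quantile}(i) follows.

Next consider a quantile rule with $1\le\rho<2$. Take $\rho<r<r'<1+a<2$ and $\omega(k)=k^a$. Then \eqref{eq:omega} holds for all large $\kappa$. Start from singletons, so that $f_w(k)=k$, and let $S$ be the first time that $\kappa_t\le k_0=n^{a/(1+a)}$. By \eqref{eq:OST}, $\E S\lesssim(n/k_0)^a=k_0$. Lemma \ref{lem:crude} then gives $\E\tauc\lesssim n^{a/(1+a)}$. Letting $a\downarrow\rho-1$ proves the upper bound in Theorem \ref{thm:quantile}(ii) for $\rho<2$. For $\rho\ge2$ it follows from Lemma \ref{lem:crude}.

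\subsection{Proof of Lemma \ref{lem:drift}: the drift of the potential}\label{sec:driftproof}

Choose $\xi\in(0,1)$ with $(1+\xi)(r+\xi)\le r'(1-\xi)^2$. We take $K$ and $M$ large in terms of $\xi$, and then $\delta$ small. Put $\Psi_*=\Psi(\delta\kappa)$. We have $-\mathrm{Loss}\le V^+-V\le\mathrm{Gain}-\mathrm{Loss}$, where
\[
\mathrm{Gain}=\sum_{k\le\kappa}\Bigl[\frac{\omega(k)}{M+\Psi^+(\delta k)}-\frac{\omega(k)}{M+\Psi(\delta k)}\Bigr],\qquad
\mathrm{Loss}=\sum_{\kappa^+<k\le\kappa}\frac{\omega(k)}{M+\Psi(\delta k)} .
\]

Let $\lambda\le\delta\kappa$. By \eqref{eq:Dup}, $\bar D\lesssim\delta\Psi$. Using $D\le\Psi/2$ and $\E D^2\le\bar D^2+3\bar D$, and then \eqref{eq:Dup} again,
\begin{align*}
\E\Bigl[\frac1{M+\Psi-D}-\frac1{M+\Psi}\Bigr]
&\le\frac{\bar D}{(M+\Psi)^2}+\frac{2\E D^2}{(M+\Psi)^3}
\le\frac{(1+\xi)\bar D}{(M+\Psi)^2}\\
&\le\frac{1+\xi}{2\kappa}\cdot\frac{(r+\xi)\Psi(\lambda)+CK\lambda\eps}{M+\Psi(\lambda)} .
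\end{align*}
Both $\Psi/(M+\Psi)$ and $\lambda/(M+\Psi)$ are nondecreasing in $\lambda$, so the last expression is at most its value at $\lambda=\delta\kappa$. Summing and using \eqref{eq:omega},
\begin{equation}\label{eq:gain}
\E\,\mathrm{Gain}\le\frac{\omega(\kappa)}{M+\Psi_*}\Bigl[\frac{(1-\xi)^2}2\Psi_*+\frac{CK\delta}{r'}A\Bigr].
\end{equation}

Since $\omega(k)\ge\omega(\kappa)k/\kappa$, we have $\mathrm{Loss}\ge\omega(\kappa)X(1-X/\kappa)/(M+\Psi_*)$. We bound $\E[X(1-X/\kappa)]$ in two ways. First, it is at least $m/2\ge A/60$. Second, let $X_H\le\kappa/K$ count the merges with a heavy acceptor. As $x(1-x/\kappa)$ increases on $[0,\kappa/2]$, we have $X(1-X/\kappa)\ge(1-1/K)X_H$. At least $\kappa/2$ clusters are light, and a request from any of them forces a heavy acceptor to merge. So $\E X_H\ge\frac12(1-e^{-K/4})H$, and $\E[X(1-X/\kappa)]\ge(1-\xi)H/2$.

Average the two bounds with weights $\xi$ and $1-\xi$, and apply \eqref{eq:H} at $\lambda=\delta\kappa$. This gives
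\[
\E\,\mathrm{Loss}\ge\frac{\omega(\kappa)}{M+\Psi_*}\Bigl[\frac{(1-\xi)^2}2\Psi_*+\Bigl(\frac\xi{60}-K\delta\Bigr)A\Bigr].
\]
For small $\delta$, comparison with \eqref{eq:gain} yields
\[
\E V^+-V\le-\frac{\xi}{120}\cdot\frac{A}{M+\Psi_*}\,\omega(\kappa)\le-\frac{\xi\,\omega(\kappa)}{120(M+1)},
\]
because $\Psi_*\le A$ and $A\ge1$. \qed

\subsection{Logarithmic time with high probability}

We complete the proof of Theorem \ref{thm:main}(ii). Let $r<1$, start from singletons, and put $k_0=\log^2n$.

First take $\omega\equiv1$, so that $V_0\le B\log n$ for a constant $B$. We have $\mathrm{Loss}\le X/\Psi(\delta\kappa/2)\le4X/(\delta A)$, and $\|X\|_2\le2A$ by Lemmas \ref{lem:m} and \ref{lem:var}. Each term of $\mathrm{Gain}$ is at most $2D/(M+\Psi)^2$, and $\|D\|_2\lesssim\Psi^2/\kappa+\Psi/\sqrt\kappa$ by \eqref{eq:Dup} and Lemma \ref{lem:var}. Hence
\[
\|V^+-V\|_2\lesssim1+V/\sqrt\kappa .
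\]
Let $S$ be the first time that $\kappa_t\le k_0$ or $V_t\ge2B\log n$, and let $\bar t=\lceil2Bc^{-1}\log n\rceil$. Before $S$ the increments of $V$ have bounded conditional variance. By Doob's inequality, w.h.p.\ the martingale part of $V$ stays below $B\log n$ up to time $\min\{S,\bar t\}$. On this event $0\le V_t<2B\log n-ct$ up to that time. This forces $S<\bar t$ and $\kappa_S\le k_0$.

For the remaining rounds take $0<a<1-r$ and $\omega(k)=\min\{1,(k_0/k)^a\}$. Since $\omega(k)\le\omega(\kappa)(\kappa/k)^a$ for $k\le\kappa$, condition \eqref{eq:omega} holds for all $\kappa$ with $r'=1-a$. By \eqref{eq:OST}, the expected number of times $t$ with $2\le\kappa_t\le k_0$ is $O(\log k_0)=o(\log n)$. Hence $\tauc\lesssim\log n$ w.h.p. \qed

\subsection{Failure of instance optimality when $\rho\ge1$}

We complete the proof of Theorem \ref{thm:quantile}(i). Fix $\Delta\ge2$, put $L_0=\lceil e^\Delta\rceil$ and $a=1-1/\Delta$, and let $\kappa_0\to\infty$. Start with $L_0$ equal \emph{big} clusters, and $\kappa_0-L_0$ others of total size $\kappa_0^{-3}$. Then $f_w(k)\ge\min\{L_0,k/2\}$, so $T(w)\le2\kappa_0/L_0$ for large $\kappa_0$.

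Let $L_t$ count the clusters that contain a big one, and let $S$ be the first time that $\kappa_t\le e^{-\Delta}\kappa_0$. Consider a round before $S$. Since $\Pi(u)\ge(1-o(1))u$ as $u\to0$, Lemma \ref{lem:sample} with $y'=y=\kappa_0^{-3}$ gives
\[
\E[L-L^+]\ge(1-o(1))\frac{L(L-1)}{2\kappa}.
\]
Also $m\le L/2+o(1)$, and $\E X^2$ is bounded as $\kappa_0\to\infty$. So $\E[(\kappa/\kappa^+)^a-1]\le(a+o(1))L/(2\kappa)$. For large $\kappa_0$ it follows that
\[
\E\bigl[(L^+-1)(\kappa/\kappa^+)^a\bigr]\le\E[L^+-1]+(L-1)\,\E[(\kappa/\kappa^+)^a-1]\le L-1 .
\]
Thus $Z_t=(L_t-1)(\kappa_0/\kappa_t)^a$, stopped at $S$, is a nonnegative supermartingale.

For $t<S$ we have $L_t/\kappa_t\le(eZ_t+L_0)/\kappa_0$, so $\E_w[L_t/\kappa_t;\,t<S]\le4L_0/\kappa_0$. In one round $\log\kappa$ falls by at most $2m/\kappa\le2L/\kappa$ in conditional mean. Therefore $\Delta\,\P_w(S\le t)\le8tL_0/\kappa_0$. We conclude that $\E_w\tauc\ge c\,\Delta T(w)$ with $c>0$ absolute. Since $\Delta$ is arbitrary and $\mathcal S$ achieves $O(T(w))$, the rule is not instance-optimal. \qed

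\section{Polynomial lower bound for rules favoring large requests}\label{sec:slow}

In this section the rule has bias at least $r>1$. Taking $y=0$ in Definition \ref{def:bias} shows that an acceptor with a request always grants one, so
\begin{equation}\label{eq:alpha}
\alpha_i=\tfrac12\bigl[1-(1-w_i/2)^{\kappa-1}\bigr].
\end{equation}
Define
\[
g(x)=\int_2^\infty\phi(sx)s^{-3/2}\,ds,\qquad \Gamma(\lambda)=\sum_ig(\lambda w_i)=\int_2^\infty\Psi(s\lambda)s^{-3/2}\,ds .
\]
Then $g\le2$, $g(x)\asymp\min\{1,\sqrt x\}$ and $x|g'(x)|+x^2|g''(x)|\lesssim g(x)$. In particular $\Gamma(\kappa)\gtrsim A$.

\begin{proposition}\label{prop:super}
There are $a>0$ and $A_*>1$ such that $\Gamma_t(\kappa_t)/\kappa_t^{1+a}$, stopped at $S_*=\min\{t:A_t<A_*\}$, is a supermartingale.
\end{proposition}

Theorem \ref{thm:main}(iii) follows quickly. From singletons the supermartingale starts below $2n^{-a}$. By the maximal inequality, w.h.p.
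\begin{equation}\label{eq:epsdecay}
\eps_t\le(\kappa_t/n)^a\log n\qquad\text{for all }t\le S_* .
\end{equation}
As $\eps_t\ge1/\kappa_t$, this gives $\kappa_{S_*}\ge n^{a/(1+a)-o(1)}$. By Lemma \ref{lem:crude} applied at time $S_*$, w.h.p.\ at least $\kappa_{S_*}/\log n$ further rounds are needed.

To prove the proposition we first replace $\kappa^+$ by its mean. Put $\kappa^*=\kappa-m$ and $\nu=m/\kappa^*$. By \eqref{eq:alpha}, $m\le\kappa/4$, so $\nu\le1/3$. By Lemma \ref{lem:m}, $\nu\asymp\eps$. For the uniform rule, an approximate monotonicity of $\Psi(\kappa)/\kappa$ is the key estimate of \cite[Section 5]{LL}. The next lemma needs a quantitative version for $\Psi(s\kappa)/\kappa$, uniformly over $s\ge2$.

\begin{lemma}\label{lem:Gamma}
There is $c_1\in(0,1)$ such that, if $A$ is large enough,
\[
\frac{\E\,\Gamma^+(\kappa^*)}{\kappa^*}\le(1-c_1\nu)\frac{\Gamma(\kappa)}\kappa .
\]
\end{lemma}
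\begin{proof}
Fix $K$ so large that the factor $r-O(1/K)$ in Lemma \ref{lem:bias} exceeds $1$. Constants may now depend on $K$. Let $H_2$ count the clusters with $\kappa w_i>2K$. Let $s\ge2$ and $\lambda=s\kappa^*\ge\kappa$. Apply the two lower bounds of Lemma \ref{lem:bias} to \eqref{eq:split}, and use $\alpha_i\le\frac12$. This gives
\begin{equation}\label{eq:Bs}
\bar D(\lambda)\ge\frac{\Psi(\lambda)}\kappa\sum_i\alpha_i\phi_i-\frac m\kappa+B_s,\qquad
B_s=\frac c\kappa\sum_{i\text{ heavy}}\phi_i\sum_{j\ne i}(\phi_j-\phi_*)_+ .
\end{equation}
Here $B_s\ge0$ always, and $B_s\gtrsim H_2(H_2-1)/\kappa$ for $s\in[2,3]$.

The ratio $\phi_i/\alpha_i$ is a nonincreasing function of $w_i$. Indeed, numerator and denominator vanish at $w_i=0$. The ratio of their derivatives is proportional to $e^{-\lambda w_i}(1-w_i/2)^{2-\kappa}$, which is nonincreasing on $[0,1]$ because $\lambda\ge\kappa$. Since $1-\phi_i$ is also nonincreasing, Chebyshev's sum inequality with weights $\alpha_i$ gives
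\[
\Psi(\lambda)\sum_i\alpha_i(1-\phi_i)\le m\sum_i\phi_i(1-\phi_i).
\]
Substituting in \eqref{eq:Bs}, we obtain
\[
\frac{\kappa}{\kappa^*}\,\E\Psi^+(\lambda)\le\sum_i\bigl[\phi_i+\nu\phi_i(1-\phi_i)\bigr]+\nu-B_s .
\]
Let $x_i=\lambda w_i$. Then $\phi(s\kappa w_i)=\phi((1+\nu)x_i)=\phi_i+e^{-x_i}\phi(\nu x_i)$, and so
\begin{equation}\label{eq:mono}
\frac{\kappa}{\kappa^*}\,\E\Psi^+(s\kappa^*)\le\Psi(s\kappa)-\sum_ie^{-x_i}\bigl[\phi(\nu x_i)-\nu\phi(x_i)\bigr]+\nu-B_s .
\end{equation}

The bracket equals $\nu\int_0^{x_i}(e^{-\nu x}-e^{-x})\,dx$. It is nonnegative, and it is at least $c\nu$ when $x_i\ge1$. Integrate \eqref{eq:mono} against $s^{-3/2}ds$. If $\kappa w_i\le2K$, the range $4K\le s\kappa w_i\le8K$ lies in $s\ge2$ and has $3K\le x_i\le8K$. On this range the $i$th term integrates to at least $c\nu\sqrt{\kappa w_i}\gtrsim\nu g(\kappa w_i)$. Hence
\[
\frac{\kappa}{\kappa^*}\,\E\Gamma^+(\kappa^*)\le\Gamma(\kappa)-c\nu\sum_{\kappa w_i\le2K}g(\kappa w_i)-c\,\frac{H_2(H_2-1)}\kappa+2\nu .
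\]
Either the sum is at least $\Gamma(\kappa)/2$, or $H_2\ge\Gamma(\kappa)/4$. In the second case, for large $A$,
\[
H_2(H_2-1)/\kappa\gtrsim\Gamma(\kappa)^2/\kappa\gtrsim\nu\Gamma(\kappa).
\]
In both cases the negative terms total at least $c\nu\Gamma(\kappa)$, which dominates $2\nu$ for large $A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:super}]
Let $a=c_1/2$ and $J(x)=x^{-1-a}\Gamma(x)$. By Lemma \ref{lem:Gamma},
\[
\E J^+(\kappa^*)\le(1-c_1\nu)(1+\nu)^aJ(\kappa)\le(1-a\nu)J(\kappa).
\]
On $[\kappa/2,\kappa]$ we have $|J''|\lesssim J(\kappa)/\kappa^2$. Also $|(J^+-J)'|\lesssim X\kappa^{-2-a}$ there, since each merge replaces two terms of $\Gamma$ by one. The difference $\kappa^+-\kappa^*=m-X$ has mean $0$ and variance at most $3m$, and $m\asymp A$. Expand $J$ to second order and $J^+-J$ to first order. This gives
\[
\bigl|\E[J^+(\kappa^+)-J^+(\kappa^*)]\bigr|\lesssim\frac{mJ(\kappa)}{\kappa^2}+\frac{m^{3/2}}{\kappa^{2+a}}\lesssim\frac{\nu J(\kappa)}{\sqrt A}.
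\]
So $\E J^+(\kappa^+)\le J(\kappa)$ once $A$ exceeds a suitable constant $A_*$.
\end{proof}

\section{The exact exponent}\label{sec:exponent}

It remains to prove the lower bound in Theorem \ref{thm:quantile}(ii). Let $\Pi$ be concave with $1<\rho<\infty$, the case $\rho=1$ being trivial. The rule has bias at least $r$ for every $r\in(1,\rho)$. By concavity, for some $c>0$,
\begin{equation}\label{eq:Pi}
u+cu(1-u)\le\Pi(u)\le\rho u .
\end{equation}
Start from $n$ singletons. Let $t_0$ be the first time that $\kappa_t\le ne^{-\sqrt{\log n}}$, and let $t_1$ be the last time that $A_t\ge\log^5n$. Since $A_t\ge\kappa_t^2/n$, we have $t_0\le t_1<S_*$ for large $n$.

\begin{proposition}\label{prop:exp}
For fixed $0<\beta<\min\{1,\rho-1\}$, w.h.p.\ $\kappa_{t_1}\ge n^{\beta/(1+\beta)-o(1)}$.
\end{proposition}

At the stopping time $t_1+1$ we have $A<\log^5n$ and $\kappa\ge\kappa_{t_1}/2$. By Lemma \ref{lem:crude}, w.h.p.\ at least $\kappa_{t_1+1}/\log^6n$ more rounds are needed. Letting $\beta\uparrow\min\{1,\rho-1\}$, we see that the proposition implies the theorem.

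\subsection{Reduction to a deterministic problem}

Let $N_t(v)$ be the number of clusters of size at most $v$, so that $N_t(1)=\kappa_t$. We follow the $O(\log n)$ nonincreasing sequences $\Psi_t(\lambda)$ and $N_t(v)$, where $\lambda\in[1,2n]$ and $v\in[1/n,1]$ are powers of $2$. For such a sequence $Y$, let
\[
b_t=\E[Y_t-Y_{t+1}\mid\cF_t]/Y_t
\]
be its \emph{decay rate}. Put $h=\log^4n$.

\begin{lemma}\label{lem:fluid}
W.h.p., for all these sequences and all $s<t$ with $Y_{t-1}\ge h$,
\[
Y_t=\bigl(1+O(1/\log n)\bigr)\,Y_s\prod_{k=s}^{t-1}(1-b_k).
\]
\end{lemma}
\begin{proof}
We have $b_t\le3/4$. For $\Psi$ this holds because $D\le\Psi/2$. For $N$ it holds because each cluster issues a lost request with probability at least $1/4$. Let $\chi_t=Y_{t+1}/((1-b_t)Y_t)-1$ if $Y_t\ge h$, and $\chi_t=0$ otherwise. These are martingale differences. A merge decreases $Y$ by at most $2$, so Lemma \ref{lem:var} gives
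\[
\E\sum_t\chi_t^2\lesssim\E\sum_{t:\,Y_t\ge h}\frac{Y_t-Y_{t+1}}{Y_t^2}\le\int_0^\infty\frac{dx}{\max\{x,h\}^2}=\frac2h .
\]
By the inequalities of Doob and Markov, with probability $1-O(\log^{-2}n)$ all partial sums of the $\chi_t$ are at most $1/\log n$ in absolute value, and $\sum_t\chi_t^2\le\log^{-2}n$. Then $\prod_{k=s}^{t-1}(1+\chi_k)=1+O(1/\log n)$ for all $s<t$. A union bound over the sequences finishes the proof.
\end{proof}

From now on we work on the event that Lemma \ref{lem:fluid} and \eqref{eq:epsdecay} hold, and the argument is deterministic. All parameters are fixed before $n\to\infty$, and all $o(1)$ terms are uniform in time. By \eqref{eq:epsdecay}, $\eps_t=o(1)$ on $[t_0,t_1]$. Define two clocks,
\[
\sigma_t=\sum_{k<t}\frac\rho{2\kappa_k},\qquad \ell_t=\sum_{k<t}\theta_k,\quad\text{where }\theta_k=-\log(1-m_k/\kappa_k)\asymp\eps_k .
\]
For $t\le t_1$, Lemma \ref{lem:fluid} gives $\kappa_t=(1+o(1))ne^{-\ell_t}$. Consequently
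\begin{equation}\label{eq:tele}
\sum_{k<t}\frac{\eps_k}{\kappa_k}\lesssim\frac1n\sum_{k<t}\theta_ke^{\ell_k}\lesssim\frac1{\kappa_t}.
\end{equation}

\subsection{The transform at arguments below $\kappa$}

\begin{lemma}\label{lem:two}
For every $\xi\in(0,1)$ there is $\delta\in(0,\frac12)$ such that the following holds for large $n$. If $t\le t_1$, $\lambda\le\delta\kappa_t$ is a power of $2$ and $\Psi_t(\lambda)\ge h$, then
\[
(1-\xi)\sigma_t\le\frac1{\Psi_t(\lambda)}\le(1+\xi)\sigma_t+\frac3\lambda .
\]
\end{lemma}
\begin{proof}
Let $b_k$ be the decay rate of $\Psi_k=\Psi_k(\lambda)$, and put $P_s=\Psi_0\prod_{k<s}(1-b_k)$. Then $P_s=(1+o(1))\Psi_s$ for $s\le t$, and
\[
\frac1{P_t}=\frac1{\Psi_0}+\sum_{k<t}\frac{b_k}{(1-b_k)P_k}.
\]
By \eqref{eq:Pi} and Lemma \ref{lem:sample}, $b_k\le\rho\Psi_k/(2(\kappa_k-1))\le\rho\delta$. Since $\Psi_0\ge\lambda/2$, the upper bound follows for small $\delta$.

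For the lower bound, use \eqref{eq:Dlow} with $r$ close to $\rho$ to choose $K$ such that
\[
b_k\ge(1-\xi/2)\frac{\rho}{2\kappa_k}(\Psi_k-2K\lambda\eps_k-1).
\]
Since $P_k\ge P_t$ and $\Psi_k\ge h$, \eqref{eq:tele} gives
\[
\frac1{P_t}\ge\bigl(1-\xi/2-o(1)\bigr)\sigma_t-\frac{\rho K\lambda}{P_t}\sum_{k<t}\frac{\eps_k}{\kappa_k}\ge\bigl(1-\xi/2-o(1)\bigr)\sigma_t-\frac{O(K\delta)}{P_t}.
\]
Now take $\delta$ small.
\end{proof}

Let $t\in[t_0,t_1]$. If $\lambda$ is within a factor $2$ of a small fixed multiple of $\kappa_t$, then $\Psi_t(\lambda)\asymp A_t\gg h$ and $1/\lambda=o(1/A_t)$. Lemma \ref{lem:two} with $\xi=\frac12$ therefore gives the first relation below:
\begin{equation}\label{eq:AH}
A_t\asymp1/\sigma_t,\qquad\qquad H_t\ge(1-o(1))/\sigma_t\quad\text{for every fixed }K .
\end{equation}
For the second, \eqref{eq:H} and Lemma \ref{lem:two} give $H_t\sigma_t\ge1/(1+\xi)-O(K\lambda/\kappa_t)-o(1)$, and both $\xi$ and $\lambda/\kappa_t$ may be taken arbitrarily small. The first relation also shows that
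\begin{equation}\label{eq:gamma}
\gamma_t:=\log\frac{\sigma_{t+1}}{\sigma_t}=(1+o(1))\frac\rho{2\kappa_t\sigma_t}=(1+o(1))\frac{\rho}{2m_t\sigma_t}\,\theta_t\asymp\theta_t .
\end{equation}
The exponent depends on the ratio $\gamma_t/\theta_t$, so we need a sharp upper bound on $m_t\sigma_t$.

\subsection{Proof of Proposition \ref{prop:exp} via two lemmas}

Put $Q_t=\log\sigma_t-(1+\beta)\ell_t$. Let $t_*$ maximize $Q_t$ over $[t_0,t_1]$, and write $x_t=\ell_t-\ell_{t_*}$ for $t\in[t_*,t_1]$. By \eqref{eq:AH}, $\eps_t\asymp e^{-Q_t-\beta\ell_t}/n$. Hence $\eps_t\gtrsim\eps_{t_*}e^{-\beta x_t}$.

Let $v$ be the power of $2$ with $2\eps_{t_*}\le\kappa_{t_*}v<4\eps_{t_*}$. It lies in $[1/n,1]$, since $\kappa_{t_*}/n\le\eps_{t_*}=o(1)$. Call clusters of size at most $v$ \emph{grains}, and let $z_t=N_t(v)/\kappa_t$ be their proportion. At time $t_*$ every other cluster contributes at least $2\eps_{t_*}$ to $A_{t_*}$. Therefore
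\begin{equation}\label{eq:v}
z_{t_*}\ge\tfrac12,\qquad\qquad \kappa_tv\lesssim\eps_t\,e^{-(1-\beta)x_t}\quad\text{for }t\in[t_*,t_1].
\end{equation}

\begin{lemma}\label{lem:grains}
For every $\xi>0$ there is $\Delta$ such that, for large $n$, we have $z_t\ge1-\xi$ for all $t\in[t_*,t_1]$ with $x_t\ge\Delta$.
\end{lemma}

\begin{lemma}\label{lem:flat}
For every $\xi>0$ there is $\Delta$ such that, for large $n$, we have $2m_t\sigma_t\le1+2\xi$ for all $t\in[t_*,t_1]$ with $x_t\ge\Delta$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:exp}]
Choose $\xi$ with $\rho/(1+2\xi)>1+\beta$, and take $\Delta$ from Lemma \ref{lem:flat}. By \eqref{eq:gamma}, $Q_{t+1}-Q_t=\gamma_t-(1+\beta)\theta_t\ge0$ once $x_t\ge\Delta$. Between $t_*$ and that time, $Q$ falls by at most $(1+\beta)(\Delta+1)$. So
\[
Q_{t_1}\ge Q_{t_*}-O(1)\ge Q_{t_0}-O(1).
\]
Equivalently, $\sigma_{t_1}\kappa_{t_1}^{1+\beta}\gtrsim\sigma_{t_0}\kappa_{t_0}^{1+\beta}$. By \eqref{eq:AH}, $\sigma_{t_1}\lesssim1$ and $\sigma_{t_0}\gtrsim1/\kappa_{t_0}$. Thus $\kappa_{t_1}^{1+\beta}\gtrsim\kappa_{t_0}^\beta=n^{\beta-o(1)}$.
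\end{proof}

\subsection{Proof of Lemma \ref{lem:grains}: almost all clusters become grains}

We bound the decay rate $b$ of $N=N(v)$ at a time in $[t_*,t_1]$. The decrement of $N$ is at most the number of grains that merge. The expected number of grains that grant a request is at most $N\kappa v$. By \eqref{eq:Pi}, an acceptor with at least one request chooses a grain with probability at most $(1-u)-cu(1-u)$, where $u=u(v)$. Summed over acceptors, the terms $1-u$ contribute at most $mN/(\kappa-1)$ in expectation.

For the negative terms take $K=8$. By \eqref{eq:AH} there are $H\gtrsim A\to\infty$ heavy clusters, and by \eqref{eq:v} none is a grain. A heavy acceptor has $R\ge2$ with probability bounded below. Given $R\ge2$,
\[
\E[u(1-u)\mid R]=\frac{R-1}R\cdot\frac{N(\kappa-1-N)}{(\kappa-1)(\kappa-2)}\gtrsim z(1-z).
\]
Dividing by $N=z\kappa$, we find that
\[
0\le b\le\kappa v+\frac m{\kappa-1}-c\,\eps(1-z).
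\]
In particular $b=o(1)$. Replacing $\kappa-1$ by $\kappa$ costs $O(\eps/\kappa)$. This is $o(\eps(1-z))$, because $1-z\ge H/\kappa$. By \eqref{eq:v} we obtain, with new constants,
\[
\log\frac{1-b_t}{1-m_t/\kappa_t}\ge\theta_t\bigl[c(1-z_t)-Ce^{-(1-\beta)x_t}\bigr].
\]
Apply Lemma \ref{lem:fluid} to $N$ and to $\kappa$. For $t_*\le s<t\le t_1$ with $N_{t-1}\ge h$, it gives
\begin{equation}\label{eq:z}
\log z_t\ge\log z_s+c\sum_{k=s}^{t-1}\theta_k(1-z_k)-Ce^{-(1-\beta)x_s}-o(1),
\end{equation}
where $c,C$ depend only on $\Pi$ and $\beta$. Taking $s=t_*$ gives $z_t\gtrsim1$, so $N_t\gtrsim\log^5n\gg h$. By induction on $t$, both this bound and \eqref{eq:z} hold throughout $[t_*,t_1]$.

Now let $x_t\ge\Delta$, and let $s$ be the first time with $x_s\ge\Delta/2$. If $z_k\le1-\xi/2$ for all $k\in[s,t)$, then \eqref{eq:z} gives $z_t>1$ when $\Delta$ is large, which is impossible. So $z_k>1-\xi/2$ for some $k\in[s,t)$. Applying \eqref{eq:z} from this time on gives $z_t\ge1-\xi$ for large $\Delta$. \qed

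\subsection{Proof of Lemma \ref{lem:flat}: the transform at arguments of order $\kappa$}

We may assume $\xi\le1/4$. Take $\delta$ from Lemma \ref{lem:two}, and let $\Delta>\log(5/\delta)$. Given $t$ with $x_t\ge\Delta$, let $\lambda$ be the power of $2$ in $[\kappa_t,2\kappa_t)$. Let $s$ be the last time with $\lambda\le\delta\kappa_s$. Then $t_*\le s<t$, and for $k\in[s,t]$,
\begin{equation}\label{eq:window}
\delta/2\le\lambda/\kappa_k\le2,\qquad \Psi_k(\lambda)\ge\delta A_k/4\ge h,\qquad x_t-x_k\le\log(5/\delta).
\end{equation}
Lemma \ref{lem:two} gives $\Psi_s(\lambda)\sigma_s\le1/(1-\xi)$. We show that this product grows very little between $s$ and $t$.

Let $b_k$ be the decay rate of $\Psi_k(\lambda)$, and fix a small $\zeta>0$. We claim that, if $\Delta$ is large enough,
\begin{equation}\label{eq:bk}
b_k\ge(1-6\zeta)\gamma_k\qquad\text{for }k\in[s,t).
\end{equation}
Choose $\eta$ with $\Pi(u)\ge(1-\zeta)\rho u$ on $[0,\eta]$. For $y\ge v$ we have $q(y)\le2(1-z_k)$. By Lemma \ref{lem:sample}, a heavy cluster grants a request of size greater than $y$ with probability at least
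\[
\frac{(1-\zeta)\rho\,q(y)}2\Bigl[1-e^{-K/4}-\frac{4/K+2(1-z_k)}\eta\Bigr].
\]
By Lemma \ref{lem:grains} and \eqref{eq:window}, this is at least $(1-2\zeta)\rho\,q(y)/2$ when $K$ and $\Delta$ are large. Apply this, as in Lemma \ref{lem:bias}, to the nondecreasing function equal to $\phi(\lambda w)$ for $w>v$ and to $0$ otherwise. The grains contribute at most $\lambda v\kappa_k$ to $\Psi_k(\lambda)$, and heavy clusters have $\phi_i\ge\phi(K\delta/2)$. Therefore
\[
b_k\ge H_k\,\phi(K\delta/2)\,\frac{(1-2\zeta)\rho}{2\kappa_k}\Bigl(1-\frac{1+\lambda v\kappa_k}{\Psi_k(\lambda)}\Bigr).
\]
For large $K$ we have $\phi(K\delta/2)\ge1-\zeta$. By \eqref{eq:v} and \eqref{eq:window},
\[
\lambda v\kappa_k/\Psi_k(\lambda)\lesssim\delta^{-1}e^{-(1-\beta)x_k},
\]
so the last factor in the bound on $b_k$ is at least $1-\zeta$ for large $\Delta$. Now \eqref{eq:bk} follows from \eqref{eq:AH} and \eqref{eq:gamma}.

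By Lemma \ref{lem:fluid}, \eqref{eq:bk}, \eqref{eq:gamma} and \eqref{eq:window},
\[
\log\frac{\Psi_t(\lambda)\sigma_t}{\Psi_s(\lambda)\sigma_s}\le\sum_{k=s}^{t-1}(\gamma_k-b_k)+o(1)\le C\zeta\log(5/\delta)+o(1).
\]
Taking $\zeta$ small in terms of $\xi$ and $\delta$ gives $\Psi_t(\lambda)\sigma_t\le1+2\xi$. Finally, \eqref{eq:alpha} and the inequality $1-w/2\ge e^{-w}$ on $[0,1]$ give $2m_t\le\Psi_t(\kappa_t)\le\Psi_t(\lambda)$. This proves the lemma, and with it Theorem \ref{thm:quantile}. \qed

\begin{thebibliography}{99}
\bibitem{Aldous} D.~J. Aldous. Deterministic and stochastic models for coalescence (aggregation and coagulation): a review of the mean-field theory for probabilists. \emph{Bernoulli} 5 (1999), 3--48.
\bibitem{ABKU} Y. Azar, A.~Z. Broder, A.~R. Karlin and E. Upfal. Balanced allocations. \emph{SIAM J. Comput.} 29 (1999), 180--200.
\bibitem{BK} E. Ben-Naim and P.~L. Krapivsky. Kinetics of aggregation with choice. \emph{Phys. Rev. E} 94 (2016). arXiv:1610.02429.
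\bibitem{ES} B. Efron and C. Stein. The jackknife estimate of variance. \emph{Ann. Statist.} 9 (1981), 586--596.
\bibitem{FLN} R. Fagin, A. Lotem and M. Naor. Optimal aggregation algorithms for middleware. \emph{J. Comput. System Sci.} 66 (2003), 614--656.
\bibitem{HM} B. Haeupler and D. Malkhi. Optimal gossip with direct addressing. In \emph{Proc. PODC} (2014). arXiv:1402.2701.
\bibitem{HJ} J. Haslegrave and J. Jordan. Preferential attachment with choice. \emph{Random Structures Algorithms} 48 (2016), 751--766.
\bibitem{KUW} R.~M. Karp, E. Upfal and A. Wigderson. The complexity of parallel search. \emph{J. Comput. System Sci.} 36 (1988), 225--253.
\bibitem{LL} P.-S. Loh and E. Lubetzky. Stochastic coalescence in logarithmic time. \emph{Ann. Appl. Probab.} 23 (2013), 492--528.
\bibitem{MP} Y. Malyshkin and E. Paquette. The power of choice combined with preferential attachment (2014). arXiv:1403.4301.
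\bibitem{McP} J.~K. McSweeney and B.~G. Pittel. Expected coalescence time for a nonuniform allocation process. \emph{Adv. in Appl. Probab.} 40 (2008), 1002--1032.
\bibitem{PTW} Y. Peres, K. Talwar and U. Wieder. The $(1+\beta)$-choice process and weighted balls-into-bins. In \emph{Proc. SODA} (2010).
\end{thebibliography}

\end{document}
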